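\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Effective super Tonks-Girardeau gases of attractive multi-component
fermions without integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state of strongly attractive SU($N$) fermions in one dimension has
been identified with a super Tonks-Girardeau gas of $N$-body clusters by means
of the Bethe ansatz. We prove that the agreement of the energies requires
neither integrability nor SU($N$) symmetry. For fermions with arbitrary masses
and finite-range interactions that obey a stability condition, we obtain the
ground state energy in the thermodynamic limit through third order in the gas
parameter. It equals the super Tonks-Girardeau energy through second order when
the cluster-cluster scattering length is positive, and one more two-cluster
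parameter fixes the third order. For every $N$ we verify the stability condition
and the sign of the scattering length for all masses and potentials
sufficiently close to those of the SU($N$) gas.
\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional (1D) Bose gas with strong contact attraction has a metastable
gas-like state whose energy exceeds that of impenetrable bosons. This super
Tonks-Girardeau (STG) gas was predicted in \cite{Astra05,Batchelor} and observed
with cesium atoms \cite{Haller}. It also describes the pairs in the ground state
of attractive spin-1/2 fermions \cite{Chen}. Yin, Guan, Batchelor and Chen
\cite{Yin} extended the correspondence to SU($N$) fermions. From the string
solutions of the Bethe ansatz equations \cite{Yang,Takahashi} they found that
the gas of $N$-body clusters has the STG energy through second order in the
inverse coupling.

Subsequent Bethe ansatz work covers arbitrary polarization and finite
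temperature \cite{Lee,Guan}, and Bethe ansatz scattering data have been used to
build effective theories for trapped fermions \cite{Backert}. These results
need equal masses, equal couplings and zero range, which real waveguides provide
only approximately \cite{Mora,Gradova}. For structureless bosons the energy was
argued to be universal through second order \cite{Astra10}. Agerskov, Reuvers
and Solovej proved universality at first order, with a relative error of order
$6/5$ in the gas parameter, for bosons and spin-$J$ fermions with general
\emph{repulsive} potentials \cite{ARS1,ARS2}. Their lower bounds use the
positivity of the potential and do not apply to bound clusters.

Here we ask whether the STG description survives when integrability is broken.
The answer is not perturbatively obvious, since a fixed change of the couplings
is much larger than the kinetic energy of a dilute cluster gas and might bind
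the clusters into a liquid. We prove that it does survive, and we determine the
first correction to it. We use no string hypothesis. To our knowledge, no such
expansion has been proved before for a non-integrable 1D gas of bound states.

\section{Attractive $N$-bound fermions with general interactions}

We consider $N\ge2$ species of fermions with Hamiltonian
\begin{equation}
H=-\sum_{i=1}^{P}\frac{\hbar^2}{2m_{\sigma_i}}\frac{\partial^2}{\partial x_i^2}
+\sum_{i<j}v_{\sigma_i\sigma_j}(x_i-x_j).
\end{equation}
Species $\sigma$ has $P_\sigma$ particles and $P=\sum_\sigma P_\sigma$. The
$v_{\sigma\sigma'}=v_{\sigma'\sigma}$ are even finite signed measures supported
in $[-b,b]$, so delta functions are allowed. A set of particles is
\emph{balanced} if it contains equally many of each species. A cluster contains
one particle of each species and has mass $m=\sum_\sigma m_\sigma$. Let $-E_b$
be its lowest energy on the line. Let $e(n)$ be the ground state energy per unit
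length of the balanced gas in the thermodynamic limit, with hard walls and
density $n$ per species.

Choose numbers $\mu_\sigma$ with $\sum_\sigma\mu_\sigma=-E_b$. With all
positions ordered as $x_1\le\dots\le x_P$, put
\begin{equation}
K=H-\sum_\sigma\mu_\sigma P_\sigma,\qquad
W_\rho=\sum_{l=1}^{P-N}\frac1{(\rho+x_{l+N}-x_l)^2},\qquad W=W_1 .
\end{equation}
We call the system \emph{stable} if, for some such $\mu_\sigma$ and some
$\Delta,c_0>0$, the following inequalities hold on the line:
\begin{align}
K&\ge\Delta &&\text{in every unbalanced sector with }P\le2N,\label{S1}\\
K&\ge c_0W &&\text{in every sector.}\label{S2}
\end{align}
The first says that breaking a cluster costs energy. The second says that
clusters neither bind to one another nor are on the verge of binding.

In a balanced configuration we define the $j$th cluster as the set of $j$th
particles $x_{\sigma,j}$ of all species. It has center of mass $X_j$ and
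internal coordinates $\xi_j$. In a stable system one cluster has a normalized
internal ground state $\chi$. Two clusters have a unique threshold solution
$\varphi$ that behaves as $(r-a)\chi(\xi_1)\chi(\xi_2)$ for large $r=X_2-X_1$
(Appendix \ref{app:two}). This defines the scattering length $a$. A second
parameter $\kappa$, which plays the role of an effective range, is defined by
\begin{equation}
\int_{r<t}\varphi^2=\frac{(t-a)^3+\kappa}{3}+o(1),\qquad t\to\infty .
\label{kappa}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{For every stable system, as
$n\to0$,}
\begin{equation}
e(n)=-E_bn+\frac{\hbar^2\pi^2n^3}{6m}
\left[\frac1{(1-an)^2}-\frac{4\pi^2}{15}\kappa n^3+O(n^{13/4})\right].
\label{main}
\end{equation}
\emph{The same formula holds with periodic boundary conditions.}

\subsection{Equivalence to a super TG gas}

For bosons of mass $m$ with contact coupling $-2\hbar^2/(ma)$, $a>0$, the STG
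state has the energy density \cite{Batchelor,Yin}
\begin{equation}
e_{\rm STG}(n)=\frac{\hbar^2\pi^2n^3}{6m}\left[1+2an+3a^2n^2
+4\Big(1-\frac{\pi^2}{15}\Big)a^3n^3+O(n^4)\right].
\end{equation}
For $a<0$ the same series describes the repulsive Lieb-Liniger gas. By duality
\cite{Cheon} it also describes the p-wave Fermi gas used in \cite{Yin} for odd
$N$, so the parity of $N$ plays no role here. Theorem 1 gives
\begin{equation}
e(n)+E_bn-e_{\rm STG}(n)=\frac{2\pi^4\hbar^2}{45m}(a^3-\kappa)n^6+O(n^{25/4}).
\end{equation}
The energies therefore always agree through second order in the gas parameter.
They agree through third order if and only if $\kappa=a^3$.

\subsection{Systems near the SU($N$) gas}

Fix upper bounds on the range and on the total variation of the potentials.
Within this class, call two systems close if their masses are close and their
potentials are close in the Sobolev norm $H^{-1}(\mathbb R)$. This allows us to
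make the couplings and masses unequal, to replace delta functions by narrow
wells, and to add weak finite-range potentials of either sign.

\medskip\noindent\textbf{Theorem 2.} \emph{The stable systems form an open set,
on which $a$ and $\kappa$ are continuous. For every $N\ge2$ this set contains
the SU($N$) gas, with $m_\sigma=m_F$ and
$v_{\sigma\sigma'}=-2\hbar^2\delta(x)/(m_Fa_F)$, $a_F>0$. For that gas}
\begin{equation}
a=\frac{a_F}{N}\sum_{j=1}^{N-1}\frac1j,\qquad
\kappa=\frac{a_F^3}{N^3}\sum_{j=1}^{N-1}\frac1{j^3}.
\label{sun}
\end{equation}

Thus Eq.~(\ref{main}) holds unconditionally in a neighborhood of the SU($N$)
gas. The neighborhood does not depend on the density, and it can be chosen so
that $a>0$ throughout, which places the clusters on the STG side. For contact
interactions with fixed coupling ratios, scaling turns (\ref{main}) into a
strong-coupling expansion at fixed density. At the symmetric point,
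Eqs.~(\ref{main}) and (\ref{sun}) reproduce the third-order Bethe ansatz series
of \cite{Yin}, which is an independent check.

Appendices \ref{app:loc}--\ref{app:two} prove Theorem 2. The stability of the
SU($N$) gas, uniformly in the particle number, comes from an explicit positive
threshold solution. Appendix \ref{app:eos} proves Theorem 1. There we remove
broken clusters and three-cluster encounters, and exchange the remaining
clusters for point fermions by a norm-preserving map.

\section{Summary}

We have derived the equation of state of a dilute 1D gas of bound fermion
clusters through third order, with a controlled remainder and without
integrability. The STG description of the energy holds on an open set of masses
and interactions, and its first correction is proportional to $a^3-\kappa$. The
proof gives no numerical size for this set. Some restriction is to be expected,
because mixtures with a large mass ratio are predicted to bind into droplets
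\cite{Givois}. Away from the symmetric point, $a$ and $\kappa$ must be obtained
from the $2N$-body problem.

\appendix

\section{Localization and persistence of stability}
\label{app:loc}

We set $\hbar^2/2m=1$, and write $T$ for the kinetic energy and $K[\Psi]$ for
the quadratic form. Wave functions are restricted to the chamber
$x_{\sigma,1}<x_{\sigma,2}<\cdots$ and vanish on its walls. Positive constants
$c,C$ may change from line to line. They do not depend on particle numbers
unless these have been fixed. A \emph{run} is a set of consecutive particles,
and $g_i=x_{i+1}-x_i$ are the gaps. The two exterior gaps are infinite.

\subsection{Form bounds}

For every $\eta>0$,
\begin{equation}
\pm\sum_{i<j}v\le\eta T+C_\eta P,\qquad
\pm\sum_{i<j}v\le C\max\|v_{\sigma\sigma'}\|_{H^{-1}}^{1/3}\,(T+P).
\label{form}
\end{equation}
To see this, condition on there being $\nu\ge1$ particles in $[z-b-1,z+b+2]$,
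with kinetic energy $t$. The Pauli principle gives $\nu^3\le C(1+t)$. Fix one
particle in $[z,z+1)$, and let $t'$ be the conditional kinetic energy of the
others. The density $\varrho$ of any species among them satisfies
$\|\varrho\|_{H^1}\le C\|\sqrt\varrho\|_{H^1}^2\le C(1+t')$. Splitting the
Neumann modes at momentum $(1+t')^{1/2}$ gives
$\|\varrho\|_\infty\le C(1+t')^{1/2}$. By Jensen's inequality, the interaction of
the particles in $[z,z+1)$ is at most $C\nu(1+t)^{1/2}$. It is also at most
$C\nu\|v\|_{H^{-1}}^{1/3}(1+t)^{2/3}$. Summing over integers $z$ proves
(\ref{form}). In particular $T\le C(K+CP)$.

\subsection{Tests}

Let $f$ be a function of the configuration with bounded gradient. To \emph{test
$f$ on $[A,B]$} is to split $\Psi$ into the branches $\Psi\cos\omega$ (``small'',
$f<B$) and $\Psi\sin\omega$ (``large'', $f>A$). Here $\omega$ rises from $0$ to
$\pi/2$ linearly in $\ln f$ on $[A,B]$. By the IMS formula \cite{CFKS},
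$K[\Psi]$ is the sum of the branch energies minus the expectation of a
\emph{cost}, which is at most
\begin{equation}
C\varepsilon f^{-2}\one(A<f<B),\qquad\varepsilon=\ln^{-2}(B/A).
\end{equation}
Tests may be chosen according to earlier outcomes. Each branch then pays for
the tests made in it.

Let $\lambda$ be the largest cluster diameter in a balanced configuration. Any
gap between two members of a cluster splits the system into unbalanced parts.
Suppose that $K\ge0$ in all sectors, and $K\ge\Delta$ in the unbalanced sectors
with fewer than $P$ particles. Testing all gaps on $[R/2P,R/P]$ gives, for
large $R$,
\begin{equation}
K\ge\Delta\one(\lambda\ge R)-C_PR^{-2}.\label{stretch}
\end{equation}

An \emph{$R$-component} is a maximal run whose inner gaps are less than $R$. Let
$B_R$ count the unbalanced $R$-components with at most $2N$ particles, and let
$G_R=\sum_ig_i^{-2}\one(g_i\ge R)$.

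\medskip\noindent\textbf{Lemma 1.} \emph{Assume (\ref{S1}), with the unit of
length chosen so that $b\le1\le\Delta$. Suppose that
$K_\tau=K+\tau P\ge cW$, with $\tau\ge0$, in all sectors with
$P\le P_0\le\infty$. In these sectors, for every integer $p$ and $R\ge2^p$,}
\begin{equation}
G_R\le CW+R^{-2}B_R,\qquad B_R\le C_p(K_\tau+R^{-p}P).\label{BG}
\end{equation}
\emph{The constants depend only on $p$, $N$, $c$ and bounds on the masses.}

\emph{Proof.} Let $g_i\ge R$. If the $N-1$ preceding gaps are at most $g_i$,
then $x_{i+1}-x_{i+1-N}\le Ng_i$. Otherwise the $R$-component ending at $i$ has
fewer than $N$ particles. This proves the first inequality.

Next test all gaps on $[R/2,R]$. The large gaps divide each branch into
noninteracting groups. Every group has $K_\tau\ge0$, and at least $B_R$ groups
have $K_\tau\ge1$. Hence
$B_R\le K_\tau+CG_{R/2}\le CK_\tau+CR^{-2}B_{R/2}$. Iterate this and use
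$B_R\le P$. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{Assume (\ref{S1}).}

(a) \emph{For every $c_0\in(0,1/8N]$ there is $\tau_0>0$, depending only on
$c_0$, $N$ and bounds on the masses, with the following property. If
$K\ge c_0W_\rho-\tau_0\rho^{-2}P$ in all sectors for one
$\rho\ge\max(b,\Delta^{-1/2})$, then $K\ge c_0W_\rho/2$.}

(b) \emph{If $K\ge cW$ for $P\le P_0$, then $K\ge W_\rho/16N-\rho^{-3}P$ for
$P\le P_0$ and all sufficiently large $\rho$.}

\emph{Proof.} Under the hypotheses of Lemma 1, test all gaps on $[R,R^2]$, with
$R$ large and $\tau\le R^{-5}$. Call a group \emph{single} if it consists of one
cluster. Let $S$ range over the maximal sequences of adjacent non-single
groups. Such a group is either unbalanced with $P\le N$, or has
$W\ge c'R^{-4}P$. Therefore
\begin{equation}
K_S\ge c''R^{-4}P_S.\label{KS}
\end{equation}
A single group has $K\ge-\partial_X^2$. The branch vanishes when either
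adjacent gap $g_\pm$ is below $R$, so Hardy's inequality gives
$-\partial_X^2\ge(g_-^{-2}+g_+^{-2})/8$. Every run of $N+1$ particles that is not
inside some $S$ contains such a gap, and each gap lies in at most $N$ of these
runs. Thus, branch by branch and for any $\rho$,
\begin{equation}
K+C\varepsilon G_R\ge\frac1{8N}\Big(W_\rho-\sum_SW_\rho(S)\Big)+\sum_SK_S,
\qquad\varepsilon=\ln^{-2}R.\label{step}
\end{equation}
For (b), take $R=\rho^{1/3}$. Then $K_S\ge W_\rho(S)$ by (\ref{KS}), and
$C\varepsilon G_R\le K+\rho^{-3}P$ by (\ref{BG}).

For (a), rescale so that $\rho=1$. Suppose $K\ge cW-\tau P$ with
$c_0/2\le c\le c_0$, and take $R=\tau^{-1/5}$. By (\ref{KS}),
$(1+C/R)K_S\ge cW(S)$. Then (\ref{step}) and (\ref{BG}) with $p=5$ give
\[
K\ge(c-C\ln^{-2}\tau)W-C\tau^{7/5}P .
\]
If $\tau_0$ is small we can iterate with $\tau_{j+1}=\tau_j^{6/5}$. The total
loss $C\sum_j\ln^{-2}\tau_j$ is less than $c_0/2$, and $\tau_j\to0$. $\square$

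\medskip
Openness follows. For a system close to a stable one, (\ref{form}) gives
$\pm(H'-H)\le\eta(T+P)$ with $\eta$ small. Adjust the $\mu_\sigma$ by $O(\eta)$
to match the new binding energy. Then $K'\ge(1-C\eta)K-C\eta P$. This preserves
(\ref{S1}), and Lemma 2(a) gives (\ref{S2}). The constants are uniform in a
neighborhood.

\section{Stability of the SU($N$) gas}
\label{app:sun}

Here we use units in which $H=-\nabla^2-4\sum_{i<j}\delta(x_i-x_j)$, so that
$a_F=1$. The change of energy unit does not affect stability.

\subsection{A positive threshold solution}

Suppose that $\nu$ species are present in $x$, and let $y$ have one particle
fewer of each. Write $y\prec x$ if $x_{\sigma,j}<y_{\sigma,j}<x_{\sigma,j+1}$ for
all $\sigma,j$. Put
$h_\sigma(z)=\#\{j:x_{\sigma,j}\le z\}-\#\{j:y_{\sigma,j}\le z\}\in\{0,1\}$ and
$h=\sum_\sigma h_\sigma$. Starting from $\Phi=1$ for the empty configuration,
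define
\begin{equation}
\Phi(x)=\int_{y\prec x}F(x,y)\Phi(y)\,dy,\qquad
F=\exp\Big[-\int h(\nu-h)\,dz\Big].\label{Phi}
\end{equation}
Thus $\Phi$ is an integral over patterns of interlacing levels. Such integrals
are known for nonintersecting Brownian motions \cite{Warren}, and (\ref{Phi}) is
suggested by the moments of the stationary polymer measure of \cite{BLD}. The
function $\Phi$ is continuous, piecewise smooth and positive in the chamber, and
it vanishes on the walls. We claim that
\begin{equation}
H\Phi=-\sum_j\frac{\nu_j(\nu_j^2-1)}3\,\Phi,\qquad
\nu_j=\#\{\sigma:P_\sigma\ge j\}.\label{eig}
\end{equation}
These are the known threshold energies \cite{Yang}.

For a fixed ordering of $(x,y)$, $F$ is an exponential. Its squared logarithmic
derivative at a step between $h$ and $h+1$ is $(\nu-2h-1)^2$. Downward steps
cancel upward ones, so
\[
(\nabla_x^2-\nabla_y^2)F=\sum_{h=0}^{\nu-1}(\nu-2h-1)^2F=\tfrac13\nu(\nu^2-1)F .
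\]
Apply Green's formula against $\Psi(x)\Phi(y)$, where $\Psi$ is a test function
in the chamber. There are three kinds of boundary term.
\begin{itemize}
\item The kinks $e^{-|x_i-x_j|}$ of $F$ produce the interaction in $x$.
\item The terms at $y_i=y_j$ cancel, because $F$ and $\Phi(y)$ obey the same
jump condition.
\item At $x_i=y_j$ the conormal derivative is $\partial_{x_i}+\partial_{y_j}$,
which is tangential and annihilates $F$. For different species the two sides
cancel. For equal species the term is a total derivative along a segment at
whose ends $\Psi(x)\Phi(y)$ vanishes.
\end{itemize}
This proves (\ref{eig}) by induction.

It follows that $E_b=N(N^2-1)/3$. With $\mu_\sigma=-E_b/N$, the ground state
representation reads
\begin{equation}
K[\Psi]=\int\Phi^2|\nabla(\Psi/\Phi)|^2
+\tfrac13\sum_j\nu_j(N^2-\nu_j^2)\,\|\Psi\|^2.\label{gsr}
\end{equation}
Hence $K\ge0$, and $K\ge1$ in every unbalanced sector.

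For $M$ clusters we also have
\begin{equation}
\Phi(x)\le2^{(N-1)M(M-1)/2}\prod_{i<j}\frac{x_{1,j}-x_{1,i}}{j-i}.\label{up}
\end{equation}
Indeed, $h(N-h)\ge\sum_{\sigma\ge2}|h_\sigma-h_1|$. With the weight
$\exp(-\int|h_\sigma-h_1|)$, the integral over one $y_{\sigma,j}$ is at most $1$
on each of the sets $\{h_1=0\}$ and $\{h_1=1\}$. The remaining integral over
species $1$ is the usual recursion for the Vandermonde determinant.

\subsection{Confinement energy}

\noindent\textbf{Lemma 3.} \emph{On states of $P$ particles supported in an
interval of length $\ell$, $K\ge cP^3/\ell^2$.}

\emph{Proof.} First let $\ell\ge P$. Take $\Psi$ real, normalized, smooth and
compactly supported in the chamber, and put $E=K[\Psi]$. Let $\Psi_t$, $t\ge1$,
be the product of $J$ copies of $\Psi$, where $N$ divides $J$. The $j$th copy is
translated by $jt\ell$ and its species are cyclically permuted $j$ times. This
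state has $M=JP/N$ clusters and energy $JE$. The velocity $\mathbf u$ of the
translation satisfies $|\mathbf u|^2\le PJ^3\ell^2$. By (\ref{gsr}),
\begin{equation}
\frac d{dt}\int\Psi_t^2\ln\Phi
=\int\Psi_t\,\mathbf u\cdot(\Psi_t\nabla\ln\Phi-\nabla\Psi_t)
\le J^2\ell\sqrt{PE}.\label{transport}
\end{equation}
Put $s=N\ell/P$. We claim that, on the support of $\Psi_t$ and as $J\to\infty$,
\begin{equation}
\ln\Phi\le\tfrac12M^2\ln(Cs)+o(M^2)\quad(t=1),\qquad
\ln\Phi\ge\tfrac12M^2\ln(ts/C)-o(M^2)\quad(t\ge8),\label{growth}
\end{equation}
where $C$ depends only on $N$. The first bound is (\ref{up}).

For the second, note that $|x_{\sigma,j}-jts|\le A$ and
$x_{\sigma,j+1}-x_{\sigma,j}\ge d$, with $A$ and $0<d\le1$ independent of $J$.
Fix an integer $Q>4A/d$. At depth $i\le Q$ in the pattern, restrict entry
$(\sigma,j)$ to within $d/8$ of
\[
x_{\sigma,j}+(i/Q)(jts-x_{\sigma,j})+id/2 .
\]
These levels interlace and contribute at least $e^{-O(M)}$. The last one is
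close to a lattice of spacing $ts$. At each further level, shift that lattice by
$ts/2$. Keep species $1$ within $ts/8$ of the sites, and the other species within
distance $1$ of species $1$. Each of the $M^2/2-O(M)$ sites contributes at least
$ts/C$. This proves (\ref{growth}).

Integrate (\ref{transport}) from $1$ to $t_0=\max(8,3C^2)$ and let $J\to\infty$.
We obtain $P^2/2N^2\le t_0\ell\sqrt{PE}$, as required.

If $\ell<P$, the case just proved gives $K\ge cP$. Hence $T\le CK$ by
(\ref{form}), while $T\ge cP^3/\ell^2$ by the Pauli principle. $\square$

\subsection{A fixed number of clusters}

\noindent\textbf{Lemma 4.} \emph{In each sector, $K\ge c_PW$ for some $c_P>0$.}

\emph{Proof.} Only balanced sectors with $M\ge2$ need an argument. Constants
here may depend on $M$. By (\ref{stretch}) we can fix $R$ so that
\begin{equation}
\tfrac34\le\one(\lambda<R)+K.\label{tight}
\end{equation}
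Put $r_j=X_{j+1}-X_j$ and $\Pi=\prod_{i<j}(1+X_j-X_i)$. On $\{\lambda<R\}$,
Eq.~(\ref{up}) gives $\Phi\le C\Pi$. If moreover all $r_j$ exceed a large
constant $r_0$, then $\Phi\ge c\Pi$. To see this, keep only the patterns made of
clusters of diameter at most $1$, centered in the middle halves of the gaps of
the preceding level. The $j$th gap at depth $i$ is then at least
$c(X_{j+i+1}-X_j)$.

Let $x^t_{\sigma,j}=x_{\sigma,j}+jt$. Applying the same shift to all levels
preserves interlacing, so $\Phi(x^t)\ge e^{-Ct}\Phi(x)$. Use this for $t\le r_0$
and the bounds by $\Pi$ for $t>r_0$. For $\lambda<R$ and $t\ge0$ we get
\[
\frac{\Phi(x^t)}{1+r_j+t}\ge c\,\frac{\Phi(x)}{1+r_j}.
\]
Along each such ray, $\Phi^2/s^2$ is therefore comparable to a nondecreasing
function of $s=1+r_j$. Hardy's inequality
$\int_{s_0}^\infty f^2\le4\int_{s_0}^\infty s^2f'^2$ holds for every $s_0\ge0$,
and hence also with any nondecreasing weight. Taking $f=\Psi/\Phi$ gives
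\[
\one(\lambda<R)(1+r_j)^{-2}\le CK .
\]
Now let $w=(A+x_{l+N}-x_l)^{-1}$. On $\{\lambda<R\}$ we have
$w^2\le C\sum_j(1+r_j)^{-2}$. By (\ref{gsr}),
$K[w\Psi]\le CA^{-2}(K[\Psi]+\|w\Psi\|^2)$. Applying (\ref{tight}) to $w\Psi$,
with $A$ large, yields $w^2\le CK$. $\square$

\subsection{Uniformity in the particle number}

Let $\ell=\Lambda\rho$, with $\Lambda$ fixed and $\rho$ sufficiently large. On
states supported in an interval of length $3\ell$,
\begin{equation}
K\ge cP^3/\ell^2+cW_\rho-P/\ell^2,\label{piece}
\end{equation}
where $c$ does not depend on $\Lambda$. For $P\le C\Lambda$ this follows from
Lemmas 3, 4 and 2(b). For larger $P$, Lemma 3 suffices because
$W_\rho\le P/\rho^2$.

Divide the line into intervals $I_z$ of length $\ell$, containing $n_z$
particles. In every second interval choose a cut point $t$ with amplitude
$d(t)/\|d\|_{L^2(I_z)}$, where $d(t)=\min(\ell,\min_i|t-x_i|)$. These amplitudes
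form a continuous partition of unity. The IMS cost of $I_z$ is at most
\[
\ell/\|d\|^2_{L^2(I_z)}\le C(n_{z-1}+n_z+n_{z+1})^2/\ell^2
\]
if the three intervals contain a particle, and it is zero otherwise. The
localized states vanish when a particle reaches a cut, so (\ref{piece}) applies
to each piece.

Average over the two choices of alternate intervals and over translations of
the grid. The terms $cn_z^3/\ell^2$ absorb the cost up to $CP/\ell^2$. A run of
diameter at most $\ell/2$ lies in one interval with probability at least $1/2$.
Longer runs contribute at most $4P/\ell^2$ to $W_\rho$. Thus
\[
K\ge cW_\rho-C\Lambda^{-2}\rho^{-2}P
\]
in all sectors, with $c$ and $C$ independent of $\Lambda$. For large $\Lambda$,
Lemma 2(a) proves (\ref{S2}).

\section{The two-cluster problem}
\label{app:two}

Consider any stable system, again with $\hbar^2/2m=1$. By (\ref{stretch}), the
internal part $\hat h$ of $K$ for one cluster has no essential spectrum below
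$\Delta$. Its lowest eigenvalue $0$ is therefore isolated. It is simple by
positivity, and its eigenfunction $\chi$ decays exponentially in $H^1$
\cite{Agmon}. We abbreviate $\chi(\xi_1)\chi(\xi_2)$ to $\chi\chi$.

Let $q$ be the form of $K$ for two clusters, with the total center of mass
removed. Let $d$ be the diameter of the configuration. Let $\theta$ be a
Lipschitz cutoff in $r-2\lambda$, equal to $0$ below $b+1$ and to $1$ above
$b+2$. On its support the operator is $-2\partial_r^2+\hat h_1+\hat h_2$. Where
$\theta\ne1$ we have $d\le4\lambda+C$.

\medskip\noindent\textbf{Lemma 5.} \emph{There are a unique number $a$ and a
unique weak solution $\varphi$ of $q(\varphi,\cdot)=0$ such that
$e^{\beta d}[\varphi-\theta\,(r-a)\chi\chi]\in H^1$ for some $\beta>0$.}

\emph{Proof.} Equation (\ref{S2}) gives $q\ge c(1+d)^{-2}$. The IMS formula and
(\ref{form}) improve this to $\|(1+d)^{-1}\Psi\|_{H^1}^2\le Cq[\Psi]$. The
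functional $q(\theta r\chi\chi,\cdot)$ consists of exponentially decaying
commutator terms, so it is bounded in the norm $q^{1/2}$. The Riesz theorem then
gives a solution $\varphi=\theta r\chi\chi+\varphi_1$ with
$(1+d)^{-1}\varphi_1\in H^1$.

By (\ref{stretch}), $q\ge\Delta/2$ on functions supported at large $\lambda$.
Use Agmon's identity $q[w\varphi]=\int|\nabla w|^2\varphi^2$, in the mass metric,
with $w=e^{\beta\min(\lambda,\lambda_1)}(A+d)^{-2}$ cut off to that region. Take
$\beta$ small and $A$ large, and let $\lambda_1\to\infty$. This gives
$e^{\beta\lambda}(1+d)^{-2}\varphi\in H^1$.

Consequently $\varphi$ decays exponentially where $\theta\ne1$, and
$(-2\partial_r^2+\hat h_1+\hat h_2)(\theta\varphi)$ decays exponentially in
$H^{-1}$. Orthogonally to $\chi\chi$ this operator has a gap, so the same
argument gives exponential decay in $r$ of that component. The coefficient of
$\chi\chi$ has an exponentially small second derivative, so it is affine up to
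an exponentially small term. Its slope is $1$ by the bound on $\varphi_1$.
Combining the decay in $r$ and in $\lambda$ proves existence.

The difference of two solutions, cut off at $d\sim t$, has energy $O(1/t)$. It
vanishes because $q\ge c(1+d)^{-2}$. $\square$

\medskip
The lemma shows that $\kappa$ in (\ref{kappa}) exists. Its bounds are uniform
near a stable system. Along a convergent sequence of systems, a subsequence of
the numbers $a$ therefore converges, and the remainders converge weakly in
$H^1$ and strongly in an exponentially weighted $L^2$ space. The limit solves
the limiting equation. Uniqueness gives the continuity of $a$ and $\kappa$.

It remains to prove (\ref{sun}). In (\ref{Phi}) with two clusters, insert the
factor $e^{ik(X_1+X_2-2\bar y)}$, where $\bar y$ is the center of $y$. The proof
of (\ref{eig}) shows that the result $\varphi_k$ is an eigenfunction with
relative momentum $k$. The decay argument above applies uniformly for small $k$.
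After normalization it gives $\varphi_k\simeq k^{-1}\sin(kr+\delta_k)\chi\chi$.
The remainder is Lipschitz with polynomially growing constant, so it also decays
pointwise. We may therefore read off $\delta_k$ at $\xi_1=\xi_2=0$.

There the gaps $g_j$ of $y$ have the weight $\exp[-2\sum_jj(N-j)g_j]$, and
$\bar y-\min y=\sum_j(N-j)g_j/N$. Integration gives, up to exponentially small
terms, a multiple of
\[
k^{-1}\,{\rm Im}\Big[e^{ikr}\prod_{j=1}^{N-1}\Big(1+\frac{ik}{Nj}\Big)^{-1}\Big].
\]
Thus $\delta_k=-\sum_j\arctan(k/Nj)$. Green's identity for $\varphi$ and
$\varphi_k$, as in Bethe's effective range formula \cite{Bethe}, gives
\[
\frac{\sin(ka+\delta_k)}{k^3}=\lim_{t\to\infty}\Big[\int_{r<t}\varphi\varphi_k
-\int_a^t(r-a)\frac{\sin(kr+\delta_k)}k\,dr\Big].
\]
The right side tends to $\kappa/3$ as $k\to0$. Hence
$\delta_k=-ak+\kappa k^3/3+o(k^3)$, which yields (\ref{sun}). This completes the
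proof of Theorem 2.

\section{Derivation of the equation of state}
\label{app:eos}

We use the lengths
\begin{gather*}
R_1=n^{-1/10},\quad R_2=n^{-1/5},\quad R=2NR_2,\quad\rho=n^{-3/10},\\
D=n^{-9/20},\quad D_1=n^{-11/24},\quad D_2=n^{-1/2}.
\end{gather*}
The quantities $n^4D^{-5}$, $n^9D_1^6$, $n^8\rho^5$ and $n^8D^2$ are all
$O(n^{25/4})$. \emph{Negligible} means $O(n^p)$ for every $p$. To pay for a later
localization cost we introduce
\[
K^-=K-R_1^{-1}\#\{\text{clusters of diameter}\ge R_1\}.
\]

\subsection{Replacing two clusters by two points}

In this subsection we use $K^-$ and functions supported in $\lambda<R$. We omit
negligible multiples of squared $H^1$ norms.

The internal operator of one cluster now has a negligible lowest eigenvalue,
which we subtract. It retains a gap, and its ground state $\chi_R$ differs
negligibly from $\chi$. Let $\hat A\ge0$ be the sum of the two internal
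operators. By Lemma 5, a change of $\varphi$ that is negligible on $r<2D$ gives a
function $\varphi_R$ supported in $\lambda<R$ and equal to $(r-a)\chi_R\chi_R$
for $r\ge5R$. We define $\kappa$ through $\varphi_R$, which changes it
negligibly.

For $t\ge\rho/4$, let $q_t[\Psi]$ be the relative energy integrated over $r<t$,
minus $2\|\Psi(t)\|^2/(t-a)$. Here $\|\Psi(r)\|$ is the norm in the internal
variables. With $\tilde\partial_r=\partial_r-(r-a)^{-1}$,
\begin{equation}
q_{t'}[\Psi]-q_t[\Psi]=\int_t^{t'}
\big(2\|\tilde\partial_r\Psi\|^2+\langle\Psi,\hat A\Psi\rangle\big)\,dr.
\label{outer}
\end{equation}
The functional $q_t(\varphi_R,\cdot)$ is negligible for $t\le2D$, because
$\varphi_R$ satisfies the boundary condition and solves the equation up to a
negligible error. We claim that for each $\Psi$ there is a number $\alpha$ with
\begin{equation}
q_\rho[\Psi]\ge c\rho^{-2}\int_{r<\rho}|\Psi-\alpha\varphi_R|^2
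+c\int_{\rho/2}^\rho\|\tilde\partial_r\Psi\|^2\,dr.\label{coer}
\end{equation}

Choose $\alpha$ so that $\Xi=\Psi-\alpha\varphi_R$ is orthogonal to
$\chi_R\chi_R$ at $r=\rho/4$. Let $\Xi_1=\Xi$ for $r\le\rho/4$. Continue it by
$\exp[-(r-\rho/4)(\hat A/2)^{1/2}]\,\Xi(\rho/4)$, cut off smoothly on
$[\rho/3,\rho/2]$. Put $\Xi_2=\Xi-\Xi_1$. Since $\hat A$ has a gap, integration
by parts shows that the cross term is negligible. Hence
$q_\rho[\Psi]=q_\rho[\Xi_1]+q_\rho[\Xi_2]$.

Lemma 1 gives $K^-\ge K/2$ up to a negligible term. By (\ref{S2}) we therefore
have $q_\rho[\Xi_1]\ge c\rho^{-2}\int|\Xi_1|^2$. The function $\Xi_2$ vanishes for
$r\le\rho/4$, so (\ref{outer}) and Poincar\'e's inequality give
\[
q_\rho[\Xi_2]\ge2\int_{\rho/4}^\rho\|\tilde\partial_r\Xi_2\|^2\,dr
\ge c\rho^{-2}\int_{r<\rho}|\Xi_2|^2 .
\]
Finally $\tilde\partial_r\Xi_2=\tilde\partial_r\Psi$ for $r>\rho/2$. This proves
(\ref{coer}).

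Now take a smooth function $\vartheta$ of integral $1$ supported in $(1/4,1/2)$.
Define $u(s)>0$, and $s=s(r)$ for $r\ge\rho/4$, by
\begin{equation}
u(s)^2=s^2+\frac{\kappa}{3D}\vartheta(s/D),\qquad
\int_0^{s(r)}u^2=\frac{(r-a)^3+\kappa}3=\int_{r'<r}\varphi_R^2 .
\end{equation}
Then $ds/dr=1+O(r^{-3})$, and $s=r-a$ for $s\ge D/2$. Let $\omega$ rise linearly
from $0$ to $\pi/2$ on $\rho/2\le r\le\rho$ and be constant elsewhere. We regard
it also as a function of $s$. Put
$Z=\int\varphi_R^2\cos^2\omega=\int u^2\cos^2\omega\,ds$. We define maps in both
directions by
\begin{align}
\Psi\mapsto\psi&=u\,(F^2\sin^2\omega+\bar F^2\cos^2\omega)^{1/2},&
F&=\frac{\|\Psi(r)\|}{r-a},&\bar F^2&=\frac1Z\int|\Psi|^2\cos^2\omega,
\label{down}\\
\psi\mapsto\Psi&=|\varphi_R|\,(F^2\sin^2\omega+\bar F^2\cos^2\omega)^{1/2},&
F&=\frac{|\psi|}{u},&\bar F^2&=\frac1Z\int|\psi|^2\cos^2\omega.\label{upmap}
\end{align}
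Both preserve the norm and act on probability densities as Markov kernels.

The square root is constant for $r<\rho/2$ and equals $F$ for $r>\rho$. In
between, its derivative is at most $|F'|+C|F-\bar F|/\rho$ in modulus. For
(\ref{down}), comparing both $F$ and $\bar F$ with $|\alpha|$ gives
\[
\int_{\rho/2}^\rho|F-\bar F|^2\,dr\le C\rho^{-2}\int_{r<\rho}|\Psi-\alpha\varphi_R|^2,
\]
so (\ref{coer}) applies. For (\ref{upmap}), use instead Poincar\'e's inequality on
$(0,s(\rho))$ with weight $s^2$. Together with (\ref{outer}) we obtain, for the
two maps respectively,
\begin{equation}
q_{D+a}[\Psi]\ge2\int_0^D(1-w)u^2|(\psi/u)'|^2,\qquad
q_{D+a}[\Psi]\le2\int_0^D(1+Cw)u^2|(\psi/u)'|^2.\label{pair}
\end{equation}
Here $w=(1-c_1)\one(s<2\rho)+Cs^{-3}\one(2\rho\le s<D)$, and $c_1\in(0,1/2)$ does
not depend on $n$.

Integration by parts gives
\[
2\int_0^Du^2|(\psi/u)'|^2=\int_0^D\Big(2|\psi'|^2+\frac{2u''}u|\psi|^2\Big)
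-\frac{2|\psi(D)|^2}D .
\]
The boundary term is the same as that in $q_{D+a}$. Moreover
$2u''/u=V+O(D^{-8})$, where $V=(\kappa/3Ds)\,[\vartheta(s/D)/s]''$ satisfies
\begin{equation}
|V|\le CD^{-5},\qquad\int_0^DVs^2\,ds=0,\qquad\int_0^DVs^4\,ds=2\kappa.
\label{moments}
\end{equation}
With $\tilde\partial_s=\partial_s-1/s$, we also have
$u(\psi/u)'=\tilde\partial_s\psi+O(D^{-4})\one(s>D/4)\psi$.

\subsection{Replacing all clusters}

For spinless fermions at positions $z_i$, with $s=|z_j-z_i|$, define
\begin{equation}
Q_\pm[\psi]=\int|\nabla\psi|^2+\sum_{i<j}\int_{s<D}
\big[(V\pm CD^{-8})|\psi|^2+2w_\pm|\tilde\partial_s\psi|^2\big],
\end{equation}
where $w_-=-w$ and $w_+=Cw$. Call a balanced state \emph{regular} if $\lambda<R$
and $X_{j+2}-X_j\ge9D$ on its support.

\medskip\noindent\textbf{Lemma 6.} (a) \emph{A regular state $\Psi$ of $M$
clusters in a length $L$ yields a state $\psi$ of equal norm, of $M$ spinless
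fermions in a length $L-aM+CD$, with $Q_-[\psi]\le K^-[\Psi]$. Its density is
the image of $|\Psi|^2$ under a random map that changes each $X_{j+2}-X_j$ by at
most $2D$.}

(b) \emph{A state $\psi$ of $M$ spinless fermions in a length $L'$, with
$z_{j+2}-z_j\ge9D$, yields a state $\Psi$ of equal norm in a length $L'+aM+CD$,
with $K[\Psi]\le Q_+[\psi]$.}

\emph{Both inequalities hold up to negligible multiples of $T+P$ in the initial
state.}

\emph{Proof.} Divide the configuration space into cells according to the set of
$j$ with $X_{j+1}-X_j<D+a$. In a cell the clusters form singles and isolated
pairs that do not interact with each other. Each pair can take any separation
below $D+a$ at fixed center without leaving the cell.

For a single, put $z_j=X_j-ja$ and integrate the density over $\xi_j$. For a pair
$(j,j+1)$, shift its center by $-(j+\frac12)a$ and apply (\ref{down}). Near a
face between two cells these rules agree. So $\psi$ is in $H^1$ and vanishes at
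$z_j=z_{j+1}$, and we extend it antisymmetrically.

A Markov kernel acting on some variables does not increase gradient terms in
the other variables, by the Cauchy-Schwarz inequality (the convexity inequality
for gradients \cite{LL}). It leaves potential and boundary terms in those
variables unchanged. We may therefore apply (\ref{pair}) to one pair at a time,
which proves (a). For (b), reverse the shifts, attach $\chi_R$ to singles and use
(\ref{upmap}) for pairs. On the resulting state $K-K^-$ is negligible. $\square$

\medskip
The removal of a fixed length per particle is familiar from hard rods and is
also used in \cite{ARS1,ARS2}.

\subsection{The gas of point fermions}

Let $k=\pi n+O(n^2)$ and
$U=\sum_j(z_{j+2}-z_j)^{-2}\one(z_{j+2}-z_j<2D_1)$.

\medskip\noindent\textbf{Lemma 7.} \emph{Let $\psi$ be a normalized state of $M$
spinless fermions in a length $L'$, with $z_{j+2}-z_j\ge7D$. For sufficiently
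small $\varepsilon$ and $n$, uniformly in $M$ and $\psi$,}
\begin{equation}
Q_-[\psi]-\varepsilon\langle U\rangle\ge k^2M-pL'-o(L'),\qquad
p=\frac{2k^3}{3\pi}+\frac{4\kappa k^6}{45\pi^2}+Cn^{25/4}.
\end{equation}

\emph{Proof.} We separate low and high momenta and use particle-hole variables,
as is done for three-dimensional Fermi gases \cite{LSS,FGHP}. Embed the interval
in a circle of length $L'+2D_1$. Then
\[
T-k^2M=-\frac{2k^3}{3\pi}L'+\mathcal X+o(L'),\qquad
\mathcal X=\sum_{k'}|k'^2-k^2|\,\nu_{k'},
\]
where $\nu_{k'}$ is the occupation of particles outside, or holes inside, the
Fermi sea. Let $\pi_i$ project particle $i$ onto $|k'|\le\Lambda k$, with
$\Lambda$ a large constant, and let $\bar\pi_i=1-\pi_i$. The kinetic energy of
the high modes satisfies $T_>\le\mathcal X/(1-\Lambda^{-2})$. For each pair write
$\psi=\psi^<+\psi^>$ with $\psi^<=\pi_i\pi_j\psi$. Both parts are odd under the
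exchange of $i$ and $j$.

\emph{Low modes.} The low-mode annihilation field $\hat a(z)$ satisfies
$\|\hat a^{(l)}\|\le C_lk^{l+1/2}$. The operator
$\hat b(s)=\hat a(Y+s/2)\hat a(Y-s/2)$ is odd in $s$. Taylor's formula and
divided differences give
\begin{equation}
\|\hat b\|\le Ck^2s,\qquad\|\tilde\partial_s\hat b\|\le Ck^4s^2,\qquad
\|\hat a(z_1)\hat a(z_2)\hat a(z_3)\|\le Ck^{9/2}\prod_{i<j}|z_i-z_j|.
\label{low}
\end{equation}

\emph{High modes.} For $\ell\le1/k$, the bounds on $\hat a$ and $\hat a'$ give
\begin{equation}
\sum_{i\ne j}\int_{s<\ell}\big(|\partial_i\pi_i\bar\pi_j\psi|^2
+|\partial_j\pi_i\bar\pi_j\psi|^2\big)\le Ck\ell\,T_>.\label{mixed}
\end{equation}
Any spinless fermions satisfy $\sum_{i<j}s^{-2}\le CT$. This follows from
Hardy's inequality for neighbors and from
$(g_1+\dots+g_l)^{-2}\le l^{-3}\sum_ig_i^{-2}$. Apply it to the reduced state of
the high modes, which controls $\bar\pi_i\bar\pi_j\psi$. For the rest of $\psi^>$
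use Hardy's inequality in $s$ and (\ref{mixed}). The result is
\begin{equation}
\sum_{i<j}\int_{s<\ell}s^{-2}|\psi^>|^2\le CT_>.\label{high}
\end{equation}

\emph{The gradient term.} Insert the indicator $I_{ij}$ that no third particle
lies within $2D$ of the midpoint of the pair. It equals $1$ on the support of
$\psi$ when $s<D$. It does not depend on $s$, and
$\sum_jI_{ij}\one(s<D)\le1$ everywhere. We have $w\le1-c_1$ and
\[
2\int_0^D|\tilde\partial_s\psi^>|^2\,ds\le2\int_0^D|\partial_s\psi^>|^2\,ds
\le\int_0^D\big(|\partial_i\psi^>|^2+|\partial_j\psi^>|^2\big)\,ds .
\]
Also $\partial_i\psi^>=\partial_i\bar\pi_i\psi+\partial_i\pi_i\bar\pi_j\psi$. By
(\ref{low}) and (\ref{mixed}), for any $\eta>0$,
\[
2\sum_{i<j}\int w|\tilde\partial_s\psi|^2
\le(1-c_1+\eta+C_\eta kD)T_>+C_\eta k^8(\rho^5+D^2)L'.
\]

\emph{The three-body term.} Put $\ell=2D_1$. Bound $U$ by the sum of
$s^{-2}\one(s<\ell)$ over pairs with a third particle within distance $\ell$. The
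part $\psi^>$ is controlled by (\ref{high}). In $\psi^<$, split the third particle
into high and low modes. By (\ref{low}) these contribute at most $C(k\ell)^2T_>$
and $Ck^9\ell^6L'$. Thus $\langle U\rangle\le CT_>+Ck^9D_1^6L'$.

\emph{The potential term.} By (\ref{low}), (\ref{high}) and the Cauchy-Schwarz
inequality, replacing $(V-CD^{-8})|\psi|^2$ by $V|\psi^<|^2$ costs at most
$\eta T_>+C_\eta k^4D^{-5}L'$. Equation (\ref{moments}) gives
\[
\sum_{i<j}\int V|\psi^<|^2=\int dY\int_0^DV\|\hat b(s)\psi\|^2\,ds
=\frac{2\kappa}3\int{\rm Re}\langle\hat b'(0)\psi,\hat b'''(0)\psi\rangle\,dY
+O(k^8D^2L').
\]
Normal order the last integrand with respect to the Fermi sea. The pair density
of the sea is
\[
\frac{k^2}{\pi^2}\Big[1-\frac{\sin^2ks}{(ks)^2}\Big]
=\frac{k^4s^2}{3\pi^2}-\frac{2k^6s^4}{45\pi^2}+O(k^8s^6),
\]
so the constant term contributes $-4\kappa k^6L'/45\pi^2+o(L')$. Every other term
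has an annihilator on the right or a creator on the left. Its integral is
therefore at most $Ck^{11/2}(L'\sum\nu_{k'})^{1/2}$. Separating the modes within
$k^3$ of $\pm k$ gives $\sum\nu_{k'}\le Ck^3L'+k^{-4}\mathcal X+o(L')$. These
terms thus cost at most $\eta\mathcal X+C_\eta k^7L'+o(L')$.

Take $\Lambda$ large and then $\eta$, $\varepsilon$ and $n$ small. The total
coefficient of $\mathcal X$ is positive, and the remaining errors are
$O(n^{25/4})L'$. $\square$

\subsection{Lower bound}

Take any state of $M=nL$ clusters in $[0,L]$ and make the following tests.
\begin{enumerate}
\item Test the diameter of every run of $2N+1$ particles on $[10D,D_1]$. Remove
the run if the outcome is small.
\item For every run of at most $2N$ particles, test on $[R_1,R_2]$ the function
that equals its smaller outer gap if the run is unbalanced, and zero otherwise.
This function is Lipschitz, since the composition changes only when an outer
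gap vanishes. Remove the run if the outcome is large.
\item While there is an untested gap between a removed and a kept particle, test
it on $[D_1,D_2]$. Remove the kept particle if the outcome is small.
\end{enumerate}
All these tests have $\varepsilon=O(\ln^{-2}n)$. In each branch the removed
particles form maximal runs $S$, separated from the kept particles by gaps
larger than $D_1$. The energy is thus a sum over the runs $S$ and the kept
system. We estimate each term with the other coordinates fixed.

A test of type 2 has a cost only if its run contains an unbalanced
$R_1$-component. These tests therefore cost at most
$C\varepsilon R_1^{-2}B_{R_1}$ in total. We charge this to the components, each
of which is wholly removed or wholly kept.

\emph{Removed particles.} Put $\Gamma_S=(W+B_{R_1}+G_{R_1})(S)$. By (\ref{S2})
and Lemma 1, $K_S\ge c\Gamma_S$ up to a negligible multiple of $P_S$.

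A test of type 1 that meets $S$ and has a nonzero cost lies inside $S$. Such
tests cost at most $C\varepsilon W(S)$. Tests of type 3 on inner gaps of $S$ cost
at most $C\varepsilon G_{R_1}(S)$. The two outer gaps cost at most
$C\varepsilon D_1^{-2}\le C\varepsilon\Gamma_S$, because $S$ contains a run
removed in step 1 or 2. The total charge to $S$ is at most
$C\varepsilon\Gamma_S$.

Each $D_2$-component of $S$ either has more than $N$ particles or meets a run
removed in step 2. Hence $P_S\le CD_2^2\Gamma_S$. After paying its costs, $S$
retains an energy of at least $cnP_S$. For small $n$ this exceeds
$(k^2+ap)P_S/N$.

\emph{Kept particles.} Any $2N+1$ of them span more than $10D$. Their
$R_2$-components therefore have at most $2N$ particles, and are balanced by step
2. So the kept system is regular, with some number $M'\le M$ of clusters.

An unbalanced $R_1$-component splits a cluster of diameter at least $R_1$. The
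costs of type 2 are thus paid by replacing $K$ with $K^-$. A run of $2N+1$
particles meets three clusters. After the map of Lemma 6(a), the costs of type 1
are therefore at most $C\varepsilon\langle U\rangle$. Lemma 7 with
$L'=L-aM'+CD$ bounds the remaining energy below by
\[
(k^2+ap)M'-pL-o(L).
\]
The negligible multiples of $T+P$ are absorbed using (\ref{form}).

Adding the two parts and summing over branches gives
$K\ge k^2M-p(L-aM)-o(L)$. With $k=\pi n/(1-an)$ this becomes
\begin{equation}
e(n)+E_bn\ge\frac{\pi^2n^3}{3(1-an)^2}-\frac{4\pi^4}{45}\kappa n^6-Cn^{25/4}.
\label{lower}
\end{equation}

\subsection{Upper bound}

Start from the spinless Fermi sea with Fermi momentum $k$ in a hard-wall interval
of length $L'$. The bounds (\ref{low}) hold for its modes as well. Test every
$z_{j+2}-z_j$ on $[10D,20D]$, and remove the triples with a small outcome.

By (\ref{low}), the mean number of triples of diameter $O(D)$ is $O(k^9D^8L')$.
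This bounds the number of removed particles, and also the number of pairs within
distance $D$ that lose a member. The tests cost $O(k^9D^6L')$. Each kept particle
has at most one kept neighbor within $D$, so the derivatives of the cutoffs in
the $w_+$ term obey the same bound. The mean of $Q_+$ for the kept particles is
therefore at most
\begin{equation}
L'\Big[\frac{k^3}{3\pi}-\frac{4\kappa k^6}{45\pi^2}+Cn^{25/4}\Big]+o(L').
\label{mean}
\end{equation}
Apply Lemma 6(b) in each branch, with the removed coordinates fixed.

Placing boxes side by side shows in the usual way that $\tilde e(n)=e(n)+E_bn$
exists and is convex. It also shows that $M$ clusters in a length $L$ have
$K\ge(L+b)\,\tilde e(M/(L+b))$. Since $\tilde e\ge0$ and $\tilde e(0)=0$, the
function $\tilde e$ is nondecreasing. By Jensen's inequality, (\ref{mean}) is an
upper bound for $(L'+a\bar M)\,\tilde e(\bar M/(L'+a\bar M))$, where
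$\bar M=L'[k/\pi-O(n^{27/5})]$ is the mean number of kept particles. Choose
$k=\pi n/(1-an)+Cn^{27/5}$, so that the density in this expression is at least
$n$. Letting $L'\to\infty$ gives the upper bound matching (\ref{lower}). This
proves (\ref{main}) for hard walls.

Finally, a hard-wall state is a trial state on a ring longer by $b$. Conversely,
cut a ring at a point $t$ with amplitude proportional to
$(\min_i|t-x_i|-b)_+$, as in Appendix \ref{app:sun}. For small $n$ the total cost
is $O(n^2)$, independently of $L$. The two boundary conditions thus give the
same $e(n)$, and Theorem 1 is proved.

\begin{thebibliography}{99}
\bibitem{Astra05} G. E. Astrakharchik, J. Boronat, J. Casulleras, and S.
Giorgini, Phys. Rev. Lett. \textbf{95}, 190407 (2005).
\bibitem{Batchelor} M. T. Batchelor, M. Bortz, X.-W. Guan, and N. Oelkers,
J. Stat. Mech. L10001 (2005).
\bibitem{Haller} E. Haller \emph{et al.}, Science \textbf{325}, 1224 (2009).
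\bibitem{Chen} S. Chen, X.-W. Guan, X. Yin, L. Guan, and M. T. Batchelor,
Phys. Rev. A \textbf{81}, 031608(R) (2010).
\bibitem{Yin} X. Yin, X.-W. Guan, M. T. Batchelor, and S. Chen,
arXiv:1009.5044.
\bibitem{Yang} C. N. Yang, Phys. Rev. \textbf{168}, 1920 (1968).
\bibitem{Takahashi} M. Takahashi, Prog. Theor. Phys. \textbf{44}, 899 (1970).
\bibitem{Lee} J. Y. Lee, X.-W. Guan, and M. T. Batchelor, arXiv:1011.0128.
\bibitem{Guan} X.-W. Guan, M. T. Batchelor, and C. Lee, Rev. Mod. Phys.
\textbf{85}, 1633 (2013).
\bibitem{Backert} T. G. Backert \emph{et al.}, arXiv:2412.05915.
\bibitem{Mora} C. Mora, A. Komnik, R. Egger, and A. O. Gogolin, Phys. Rev.
Lett. \textbf{95}, 080403 (2005).
\bibitem{Gradova} E. Gradova and F. Chevy, arXiv:2608.02007.
\bibitem{Astra10} G. E. Astrakharchik \emph{et al.}, arXiv:0907.5436.
\bibitem{ARS1} J. Agerskov, R. Reuvers, and J. P. Solovej, arXiv:2203.17183.
\bibitem{ARS2} J. Agerskov, R. Reuvers, and J. P. Solovej, arXiv:2509.00536.
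\bibitem{Cheon} T. Cheon and T. Shigehara, Phys. Rev. Lett. \textbf{82}, 2536
(1999).
\bibitem{Givois} J. Givois, A. Tononi, and D. S. Petrov, arXiv:2207.04742.
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon,
\emph{Schr\"odinger Operators} (Springer, 1987).
\bibitem{Warren} J. Warren, Electron. J. Probab. \textbf{12}, 573 (2007).
\bibitem{BLD} G. Barraquand and P. Le Doussal, arXiv:2205.08023.
\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{Bethe} H. A. Bethe, Phys. Rev. \textbf{76}, 38 (1949).
\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed. (AMS, 2001).
\bibitem{LSS} E. H. Lieb, R. Seiringer, and J. P. Solovej, Phys. Rev. A
\textbf{71}, 053605 (2005).
\bibitem{FGHP} M. Falconi, E. L. Giacomelli, C. Hainzl, and M. Porta,
Ann. Henri Poincar\'e \textbf{22}, 2283 (2021).
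\end{thebibliography}

\end{document}
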